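\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\aaq}{\mathtt{aa}}
\newcommand{\stat}{\mathtt{stat}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Rel}{\mathrm{Rel}}

\title{HOD from Stationary Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each regular uncountable $\delta$, the stationary logic $\LL(\aaq_\delta)$ can say that club many subsets of size $<\delta$ have a given property. Under large cardinal assumptions, the inner model $C(\aaq)$ built from $\LL(\aaq_{\omega_1})$ is small and has a forcing absolute theory. We show that, assuming a proper class of measurable cardinals, the least inner model closed under all the stationary logics is $\HOD$. The logics are applied one at a time, and any proper class of them suffices. In fact, an inner model of ZFC is closed under the stationary logics if and only if it is closed under second order logic. This cannot be proved in ZFC alone. With a proper class of Woodin cardinals, any two of the logics already yield inner models with $n$ Woodin cardinals for every $n$.
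\end{abstract}

\section{Introduction}

Iterating first order definability along the ordinals produces G\"odel's $L$. Iterating second order definability produces $\HOD$, by a theorem of Myhill and Scott \cite{MS}. The first model is completely understood but excludes most large cardinals. The second can accommodate large cardinals but is at the mercy of forcing. Kennedy, Magidor and V\"a\"an\"anen \cite{KMV1,KMV2} proposed to look for canonical inner models between the two by using logics of intermediate strength.

Their most successful example is the model $C(\aaq)$, obtained from stationary logic \cite{BKM}. Assume a proper class of Woodin cardinals. They proved in \cite{KMV2} that set forcing cannot change the theory of $C(\aaq)$, that this theory contains CH, and that all regular uncountable cardinals are measurable in $C(\aaq)$. Goldberg and Steel \cite{GS}, who describe $C(\aaq)$ as the least inner model closed under satisfaction for stationary logic, went on to prove GCH and the Ultrapower Axiom in it. The drawback is that $C(\aaq)$ is small. It has no Woodin cardinal \cite{KMV2}. Larger models have been obtained in \cite{MV} by adding genuine second order quantifiers over countable sets.

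How far can stationarity alone take us? The quantifier $\aaq$ speaks only of countable sets, and \cite{KMV2} also considers its analogue $\aaq_\delta$ for sets of size $<\delta$. There is good reason to expect these quantifiers to be tame. With a proper class of Woodin cardinals, $C(\aaq_\delta)$ is elementarily equivalent to $C(\aaq)$ whenever $\delta$ is Woodin \cite[Proposition 5.2]{KMV2}. One might therefore hope that closing under all the logics $\LL(\aaq_\delta)$ gives a larger model which is still robust. We identify this model.

\begin{main}
Assume there is a proper class of measurable cardinals. Let $K$ be any proper class of regular uncountable cardinals. Then $\HOD$ is the least inner model which is closed under definability in $\LL(\aaq_\delta)$ for each $\delta\in K$.
\end{main}

No formula in this statement mixes two different quantifiers. The logics interact only in that a set defined by one may serve as a predicate for another. If $K$ is a proper class of Woodin cardinals, each logic by itself gives a model with the theory of $C(\aaq)$, and together they give every ordinal definable set of ordinals.

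Thus the model obtained from all the stationary logics is as large as an ordinal definable construction can be. It can be all of $V$ in the presence of supercompact cardinals. Given an extendible cardinal, the question whether all large regular cardinals are measurable in it, as they are in $C(\aaq)$, is the question which side of Woodin's HOD dichotomy holds. On the other hand, its theory is not forcing absolute. In this respect our theorem is limitative: it does not provide a robust model with large cardinals, and it shows that this route does not lead to one. The change begins with two logics, which suffice to define every real definable in second order arithmetic (Theorem~\ref{two}).

The collapse of the stationary logics into second order logic is caused by the large cardinals. It is consistent that $L$ is closed under all the stationary logics while $\HOD\ne L$ (Corollary~\ref{counter}). We do not know the optimal large cardinal assumption.

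The proof has two parts. In ZFC, two stationary logics recover the cofinality function of $V$, apart from small values. With measurable cardinals, a third logic then simulates second order quantifiers, by reading a relation off the cofinalities of the ordinals $\sup(Y\cap\kappa)$ for a typical set $Y$. The ingredients have a history. Kaufmann and Shelah \cite{KS} used the $\aaq$-quantifier to simulate quantification over countable sets. Prescribing two cofinalities as in Section~\ref{seccf} is an easy case of an argument of Baumgartner \cite{B}. Lemma~\ref{step} is the classical end-extension argument at a measurable cardinal, and Lemma~\ref{pattern} is a variant of the theorem that stationary subsets of measurable cardinals are mutually stationary (\cite{CFM}; the notion is from \cite{FM}). What is new is the coding. It needs neither a partition of the ordinals of a fixed cofinality into stationary sets, which $C(\aaq)$ lacks, nor any knowledge of which cardinals are measurable.

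\medskip
\noindent{\bf Notation:} We work in ZFC. The letters $\delta,\delta_0,\delta_1$ denote regular uncountable cardinals, and $\Pw_\delta(M)=\{X\subseteq M:|X|<\delta\}$. An inner model is a transitive model of ZF containing the ordinals. Structures have finite relational vocabularies. Cardinals, cofinalities and stationarity are those of $V$ unless stated otherwise. For a set of ordinals $z$, $\HOD_z$ is the class of sets hereditarily definable from $z$ and ordinals. For a set $Y$ and an ordinal $\alpha$ we write
$$\cf_Y(\alpha)=\cf(\sup(Y\cap\alpha)).$$

\section{Basic concepts}

A subset of $\Pw_\delta(M)$ is \emph{club} if it is cofinal under inclusion and closed under unions of increasing chains of length $<\delta$. It is \emph{stationary} if it meets all clubs.

\begin{definition}[\cite{KMV2}]
The logic $\LL(\aaq_\delta)$ adds to first order logic unary predicate variables $X,Y,\ldots$ and a quantifier binding them. If $\mm$ has domain $M$, then
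$$\mm\models\aaq_\delta X\,\varphi(X)\iff\{X\in\Pw_\delta(M):\mm\models\varphi(X)\}\text{ contains a club}.$$
We abbreviate $\neg\aaq_\delta X\neg\varphi$ as $\stat_\delta X\,\varphi$.
\end{definition}

The usual stationary logic is $\LL(\aaq_{\omega_1})$. We do not need the assumption $\delta^{<\delta}=\delta$ under which $\aaq_\delta$ is introduced in \cite{KMV2}.

\begin{definition}
An inner model $N$ is \emph{closed under} a logic $\LL^*$ if, for every structure $\mm\in N$, every relation on $M$ defined by an $\LL^*$-formula with elements of $M$ as parameters belongs to $N$.
\end{definition}

Satisfaction is evaluated in $V$, so the sets quantified over need not be in $N$. The model $C(\aaq_\delta)$ is closed under $\LL(\aaq_\delta)$, as one sees by relativising formulas. Each $\HOD_z$ is closed under every $\LL(\aaq_\delta)$ and under second order logic.

We test stationarity by means of elementary submodels. In each argument, $\chi$ is a regular cardinal much larger than the objects under discussion.

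\begin{definition}
A \emph{$\delta$-model} is an elementary submodel $Y$ of $H(\chi)$ such that $|Y|<\delta$, $\delta\in Y$ and $Y\cap\delta\in\delta$.
\end{definition}

Every subset of $H(\chi)$ of size $<\delta$ is included in a $\delta$-model, and the union of an increasing chain of fewer than $\delta$ many $\delta$-models is a $\delta$-model. The following is standard (see \cite[Chapter 8]{J}).

\begin{lemma}\label{test}
A set $S\subseteq\Pw_\delta(M)$ contains a club if and only if there is $p\in H(\chi)$ such that $Y\cap M\in S$ for all $\delta$-models $Y$ with $p\in Y$. Consequently, $S$ is stationary if and only if every $p\in H(\chi)$ belongs to a $\delta$-model $Y$ with $Y\cap M\in S$.
\end{lemma}

If $Y\prec H(\chi)$ and $\alpha\in Y$ is a limit ordinal, then $Y\cap\alpha$ has no largest element, and $Y$ contains an increasing cofinal map from $\cf(\alpha)$ to $\alpha$. Hence
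\begin{equation}\label{cfeq}
\cf_Y(\alpha)=\cf_Y(\cf(\alpha)).
\end{equation}

\section{Recovering cofinalities}\label{seccf}

The quantifier $\aaq_\delta$ can tell whether an ordinal has cofinality $<\delta$. We now show that two such quantifiers can compare arbitrarily large cofinalities. No large cardinals are needed for this.

\begin{proposition}\label{cof}
Suppose $\delta_0<\delta_1$ and $N$ is closed under $\LL(\aaq_{\delta_0})$ and under $\LL(\aaq_{\delta_1})$. Then for every ordinal $\theta$ the following sets are in $N$:
\begin{align*}
E_i&=\{\alpha<\theta:\alpha\text{ is a limit ordinal and }\cf(\alpha)<\delta_i\}\qquad(i=0,1),\\
c&=\{(\alpha,\cf(\alpha)):\alpha<\theta\text{ and }\cf(\alpha)\ge\delta_1\}.
\end{align*}
\end{proposition}

\begin{proof}
A limit ordinal $\alpha<\theta$ is in $E_i$ if and only if
$$(\theta,<)\models\aaq_{\delta_i}X\,(X\cap\alpha\text{ is unbounded in }\alpha).$$
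So $E_0,E_1\in N$. We claim that for $\alpha,\beta<\theta$ of cofinality $\ge\delta_1$, we have $\cf(\alpha)=\cf(\beta)$ if and only if
\begin{equation}\label{same}
(\theta,<,E_0)\models\aaq_{\delta_1}X\,\bigl(\sup(X\cap\alpha)\in E_0\leftrightarrow\sup(X\cap\beta)\in E_0\bigr).
\end{equation}
Granting this, the relation of having the same cofinality, restricted to such ordinals, is in $N$. Then $c\in N$, because $\cf(\alpha)$ is the least ordinal equivalent to $\alpha$.

If $\cf(\alpha)=\cf(\beta)$, then $\cf_Y(\alpha)=\cf_Y(\beta)$ for every $\delta_1$-model $Y$ containing $\alpha$ and $\beta$, by (\ref{cfeq}). So (\ref{same}) holds.

Suppose instead that $\rho=\cf(\alpha)$ is less than $\rho'=\cf(\beta)$, and let $p\in H(\chi)$. Choose an increasing chain $\langle P_n:n<\omega\rangle$ of elementary submodels of $H(\chi)$ of size $\rho$ such that $\rho\cup\{\rho,p,\alpha,\beta\}\subseteq P_0$ and
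$$\eta_n=\sup(P_n\cap\rho')\in P_{n+1}.$$
Let $P=\bigcup_nP_n$. Since $\rho'>\rho$ is regular, the $\eta_n$ form a strictly increasing sequence cofinal in $P\cap\rho'$.

As $\delta_1+1\subseteq P$, every subset of $P$ of size $<\delta_1$ is included in a $\delta_1$-model which is a subset of $P$. Also $\sup(Y\cap\rho)\in\rho\subseteq P$ whenever $|Y|<\delta_1$. We can therefore build a continuous increasing chain $\langle Y_i:i\le\delta_0\rangle$ of $\delta_1$-models inside $P$ such that
$$\{p,\alpha,\beta\}\cup\{\eta_n:n<\omega\}\subseteq Y_0\quad\text{and}\quad\sup(Y_i\cap\rho)\in Y_{i+1}.$$
Let $Y=Y_{\delta_0}$. Then $\cf_Y(\rho)=\delta_0$ and $\cf_Y(\rho')=\omega$. By (\ref{cfeq}), $\sup(Y\cap\alpha)\notin E_0$ and $\sup(Y\cap\beta)\in E_0$. Since $p$ was arbitrary, (\ref{same}) fails by Lemma~\ref{test}.
\end{proof}

\section{Second order logic from measurable cardinals}

We first outline the argument. Let $R$ be a set of regular cardinals below $\delta$ and let $D$ be a set of $|R|$ measurable cardinals above $\delta$. For any $f:D\to R$ there are stationarily many $Y$ of size $<\delta$ with $\cf_Y(\kappa)=f(\kappa)$ for all $\kappa\in D$. So as $Y$ varies, the set $\{\cf_Y(\kappa):\kappa\in D\}$ runs through all nonempty subsets of $R$, taking each value stationarily often. The quantifier $\stat_\delta Y$ then behaves like an existential quantifier over subsets of $R$.

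The difficulty is that $D$ need not belong to the inner model. We therefore first quantify over a set $W$, which typically includes $D$ together with many unwanted cardinals. We then choose $Y$ so that $\cf_Y(\nu)=\omega$ for all the unwanted regular $\nu>\delta$ in $W$. These cardinals contribute nothing to the subset of $R$ being coded.

\subsection{Prescribing cofinalities}

\begin{lemma}\label{step}
Suppose $Y$ is a $\delta$-model and $\kappa\in Y$ is a measurable cardinal above $\delta$. There is a $\delta$-model $Y'\supseteq Y$ such that $\sup(Y'\cap\kappa)>\sup(Y\cap\kappa)$, while $\sup(Y'\cap\nu)=\sup(Y\cap\nu)$ for every regular $\nu\in Y$ other than $\kappa$.
\end{lemma}

\begin{proof}
Let $U\in Y$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. As $|Y|<\kappa$, there is $\gamma\in\bigcap(U\cap Y)$. A set $B\subseteq\kappa$ in $Y$ belongs to $U$ exactly when $\gamma\in B$. Let
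$$Y'=\{g(\gamma):g\in Y\text{ is a function with domain }\kappa\}.$$
Then $Y\cup\{\gamma\}\subseteq Y'$ and $|Y'|<\delta$.

To see that $Y'\prec H(\chi)$, suppose $H(\chi)\models\exists x\,\varphi(x,g_1(\gamma),\ldots,g_n(\gamma))$. There is a function $h\in H(\chi)$ on $\kappa$ such that $h(\xi)$ is a witness to $\exists x\,\varphi(x,g_1(\xi),\ldots,g_n(\xi))$ whenever a witness exists. By elementarity we can take $h\in Y$, and then $h(\gamma)\in Y'$ is a witness as required.

The final segments of $\kappa$ are in $U$, so $\gamma\ge\sup(Y\cap\kappa)$. Since $\gamma+1\in Y'$, the supremum at $\kappa$ has increased.

Suppose $\nu\in Y\cap\kappa$ and $g(\gamma)\in\nu$. Then $\{\xi:g(\xi)\in\nu\}\in U$, so by $\kappa$-completeness there is a unique $\zeta<\nu$ with $\{\xi:g(\xi)=\zeta\}\in U$. This $\zeta$ is in $Y$, and $g(\gamma)=\zeta$. Thus $Y'\cap\nu=Y\cap\nu$. In particular $Y'\cap\delta=Y\cap\delta$, so $Y'$ is a $\delta$-model.

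Finally suppose $\nu\in Y$ is regular, $\nu>\kappa$ and $g(\gamma)\in\nu$. Then $\sup(\mathrm{ran}(g)\cap\nu)$ is an element of $Y\cap\nu$ which is at least $g(\gamma)$. So the supremum at $\nu$ is unchanged.
\end{proof}

\begin{lemma}\label{pattern}
Suppose $M$ is transitive, $W\in\Pw_\delta(M)$, and $D\subseteq W$ is a set of measurable cardinals above $\delta$. Let $f$ assign to each $\kappa\in D$ an infinite regular cardinal $f(\kappa)<\delta$. Then the set $S(W,f)$ of all $X\in\Pw_\delta(M)$ satisfying the following conditions is stationary:
\begin{enumerate}
\item $\cf_X(\kappa)=f(\kappa)$ for all $\kappa\in D$.
\item $\cf_X(\nu)=\omega$ for all regular $\nu\in W\setminus D$ above $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in H(\chi)$. Choose an increasing chain $\langle X_n:n<\omega\rangle$ of $\delta$-models with $W\cup\{p\}\subseteq X_0$ and $\sup(X_n\cap\nu)\in X_{n+1}$ for all ordinals $\nu\in W$. Let $Y_0=\bigcup_nX_n$. If $\nu\in W$ is regular and above $\delta$, the ordinals $\sup(X_n\cap\nu)$ are below $\nu$ and strictly increasing. So $\cf_{Y_0}(\nu)=\omega$.

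Let $\ell$ be the ordinal sum of the $f(\kappa)$, $\kappa\in D$. Thus $\ell$ is divided into consecutive intervals $I_\kappa$ of order type $f(\kappa)$. Since $\delta$ is regular, $\ell<\delta$. Extend $Y_0$ to a continuous increasing chain $\langle Y_i:i\le\ell\rangle$ of $\delta$-models as follows: if $i\in I_\kappa$, obtain $Y_{i+1}$ from $Y_i$ by applying Lemma~\ref{step} at $\kappa$.

Let $\nu\in W$ be regular and above $\delta$. The function $i\mapsto\sup(Y_i\cap\nu)$ is continuous. If $\nu\notin D$, it is constant, so $\cf_{Y_\ell}(\nu)=\omega$. If $\nu\in D$, it increases at step $i$ exactly when $i\in I_\nu$, so $\cf_{Y_\ell}(\nu)=f(\nu)$. Since $M$ is transitive, $Y_\ell\cap M\in S(W,f)$. Now apply Lemma~\ref{test}.
\end{proof}

\subsection{The interpretation}

\begin{theorem}\label{interpret}
Suppose $\delta_1<\delta$, and $R$ is an infinite set of regular cardinals in the interval $[\delta_1,\delta)$ with $|R|<\delta$. Suppose there are at least $|R|$ measurable cardinals between $\delta$ and $\theta$. Let $c$ be the cofinality function restricted to the ordinals below $\theta$ of cofinality $\ge\delta_1$. Let $\ma=(R,A_1,\ldots,A_k)$ be a structure and let
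$$\mm=(\theta,<,c,R,A_1,\ldots,A_k).$$
Then for every second order formula $\varphi(\vec x)$ there is an $\LL(\aaq_\delta)$-formula $\varphi^*(\vec x)$, with $\delta$ as a parameter, such that for all $\vec a\in R$
$$\ma\models\varphi(\vec a)\iff\mm\models\varphi^*(\vec a).$$
\end{theorem}

\begin{proof}
For $n\ge1$ and $W,Y_1,\ldots,Y_n\in\Pw_\delta(\theta)$, let $\Rel(W,\vec Y)$ be the set of all $(\rho_1,\ldots,\rho_n)\in R^n$ such that
\begin{equation}\label{code}
\exists\kappa\in W\,\Bigl(\kappa>\delta\ \wedge\ c(\kappa)=\kappa\ \wedge\ \bigwedge_{i=1}^n c(\sup(Y_i\cap\kappa))=\rho_i\Bigr).
\end{equation}
Here an equation $c(\alpha)=\rho$ is false if $c(\alpha)$ is undefined. Note that (\ref{code}) is a first order formula over $(\mm,W,\vec Y)$.

We may assume that $\varphi$ is built from atomic formulas by $\neg$, $\wedge$ and existential quantifiers over elements and relations. Assign to each $n$-ary relation variable $T$ its own set variables $W^T,Y^T_1,\ldots,Y^T_n$. To obtain $\varphi^*$, make three replacements:
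\begin{itemize}
\item Restrict each first order quantifier of $\varphi$ to $R$.
\item Replace $T(\vec x)$ by $\vec x\in\Rel(W^T,\vec Y^T)$.
\item Replace $\exists T$ by $\stat_\delta W^T\,\stat_\delta Y^T_1\cdots\stat_\delta Y^T_n$.
\end{itemize}

We prove the equivalence by induction on $\varphi$, allowing free relation variables. On the right they are represented by arbitrary members of $\Pw_\delta(\theta)$, and on the left $T$ is given the value $\Rel(W^T,\vec Y^T)$. The only case that needs an argument is $\varphi=\exists T\psi$, with $T$ of arity $n$.

Suppose $\mm\models\varphi^*$. Stationary sets are nonempty, so there are $W$ and $\vec Y$ satisfying $\psi^*$. By the induction hypothesis, $\Rel(W,\vec Y)$ satisfies $\psi$ in $\ma$.

Conversely, suppose $T\subseteq R^n$ satisfies $\psi$ in $\ma$. Fix a set $D$ of exactly $|R|$ measurable cardinals between $\delta$ and $\theta$. As $|T|\le|D|$, there are functions $f_1,\ldots,f_n:D\to R\cup\{\omega\}$ with
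$$T=R^n\cap\{(f_1(\kappa),\ldots,f_n(\kappa)):\kappa\in D\}.$$
Let $W\in\Pw_\delta(\theta)$ include $D$, and let $Y_i\in S(W,f_i)$ for $i=1,\ldots,n$. A witness $\kappa$ in (\ref{code}) is a regular cardinal in $W$ above $\delta$. It must be in $D$,  for otherwise $\cf_{Y_1}(\kappa)=\omega\notin R$. For $\kappa\in D$ we have $\cf_{Y_i}(\kappa)=f_i(\kappa)$. Hence $\Rel(W,\vec Y)=T$, and $\mm\models\psi^*(W,\vec Y)$ by the induction hypothesis.

Each $S(W,f_i)$ is stationary by Lemma~\ref{pattern}. Therefore
$$\mm\models\stat_\delta Y_1\cdots\stat_\delta Y_n\,\psi^*(W,\vec Y)$$
for every $W\in\Pw_\delta(\theta)$ which includes $D$. These $W$ form a club, so $\mm\models\varphi^*$.
\end{proof}

We can now prove the Main Theorem, in a relativised form.

\begin{theorem}\label{closure}
Assume there is a proper class of measurable cardinals. Suppose the inner model $N$ is closed under $\LL(\aaq_\delta)$ for arbitrarily large $\delta$.
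\begin{enumerate}
\item If $\ma\in N$ is a structure whose domain is an ordinal, then every relation second order definable over $\ma$, with elements as parameters, is in $N$.
\item If $z\in N$ is a set of ordinals, then $\HOD_z\subseteq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let the domain of $\ma$ be $\mu$, which we may assume is infinite. Choose $\delta_0<\delta_1$ such that $N$ is closed under the corresponding logics. Let $R$ consist of the first $\mu$ regular cardinals $\ge\delta_1$. Choose $\delta>\sup R$ such that $N$ is closed under $\LL(\aaq_\delta)$. Finally choose $\theta$ so that there are at least $|\mu|$ measurable cardinals between $\delta$ and $\theta$.

By Proposition~\ref{cof}, the function $c$ is in $N$. Hence $N$ contains $R$, which is an initial segment of the set of fixed points of $c$, and the increasing enumeration $e:\mu\to R$. Copy $\ma$ onto $R$ by means of $e$, and form $\mm\in N$ as in Theorem~\ref{interpret}. The image under $e$ of a second order definable relation is $\LL(\aaq_\delta)$-definable over $\mm$, so it is in $N$. So is its preimage.

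(2) This is the argument of Myhill and Scott \cite{MS}. Let $A$ be a set of ordinals in $\HOD_z$. By reflection there are a limit ordinal $\beta$ with $A,z\subseteq\beta$ and $z\in V_\beta$, ordinals $\vec\gamma<\beta$, and a formula $\sigma$ such that
$$A=\{\xi<\beta:V_\beta\models\sigma(\xi,\vec\gamma,z)\}.$$
Let $\mu=|V_\beta|^+$. There is a second order sentence whose models are exactly the isomorphic copies of limit levels of the cumulative hierarchy. An ordinal $\xi<\beta$ is in $A$ if and only if there are $B\subseteq\mu$, $E\subseteq B^2$, $h:\beta\to B$ and $z'\in B$ such that:
\begin{itemize}
\item $(B,E)$ satisfies this sentence.
\item $h$ is an order isomorphism of $\beta$ onto the ordinals of $(B,E)$.
\item The $E$-elements of $z'$ are exactly the $h(\zeta)$ with $\zeta\in z$.
\item $(B,E)\models\sigma(h(\xi),h(\vec\gamma),z')$.
\end{itemize}
This is a second order definition of $A$ over $(\mu,<,z)$, with parameters $\beta$ and $\vec\gamma$. By (1), $A\in N$. Since $\HOD_z$ satisfies the Axiom of Choice, each of its elements is coded by one of its sets of ordinals, and $N$ can decode it by a transitive collapse. So $\HOD_z\subseteq N$.
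\end{proof}

Since $\HOD$ is itself closed under all the stationary logics, the case $z=\emptyset$ gives the Main Theorem. We also obtain a description of all the closed models of ZFC.

\begin{corollary}\label{equivalent}
Assume there is a proper class of measurable cardinals. The following are equivalent for an inner model $N$ of ZFC:
\begin{enumerate}
\item $N$ is closed under $\LL(\aaq_\delta)$ for arbitrarily large $\delta$.
\item $N$ is closed under $\LL(\aaq_\delta)$ for all $\delta$.
\item $N$ is closed under second order logic.
\item $\HOD_z\subseteq N$ for all sets of ordinals $z\in N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Trivially (2) implies (1). Every structure in $N$ is isomorphic in $N$ to one on an ordinal, which is coded by a set of ordinals in $N$. So (4) implies (2) and (3), and (1) implies (3) by Theorem~\ref{closure}(1). The proof of Theorem~\ref{closure}(2) shows that (3) implies (4).
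\end{proof}

\section{Applications}

We compare the closure under all the stationary logics with $C(\aaq)$ as regards large cardinals and robustness. We then consider what can be done with only two logics.

\subsection{Large cardinals}

Assuming a proper class of measurable cardinals, $V=\HOD$ holds if and only if no proper inner model is closed under all the stationary logics. So the latter statement is consistent with, for example, a proper class of supercompact cardinals, relative to their consistency. By contrast, a proper class of Woodin cardinals implies $V\ne C(\aaq)$.

\begin{corollary}
Suppose $\kappa$ is extendible, and let $N$ be the least inner model closed under all the stationary logics. Then exactly one of the following holds:
\begin{enumerate}
\item Every regular cardinal above $\kappa$ is measurable in $N$.
\item $\kappa$ is supercompact in $N$, and $(\lambda^+)^N=\lambda^+$ for all singular cardinals $\lambda>\kappa$.
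\end{enumerate}
\end{corollary}

\begin{proof}
An extendible cardinal implies a proper class of measurable cardinals, so $N=\HOD$. For $\HOD$ the statement is Woodin's dichotomy theorem \cite{WDR}.
\end{proof}

Thus a proof that the measurability theorem for $C(\aaq)$ \cite[Theorem 5.1]{KMV2} extends to $N$, under an extendible cardinal, would refute Woodin's HOD Hypothesis in that theory.

\subsection{Robustness}

\begin{corollary}
Assume there is a proper class of measurable cardinals. There is a set generic extension in which the least inner model closed under all the stationary logics satisfies CH, and another in which it does not.
\end{corollary}

\begin{proof}
First force CH or its negation. Then, by a sufficiently closed set forcing, code $V_{\omega+2}$ into the continuum function. Now $V_{\omega+2}\subseteq\HOD$, so $\HOD$ agrees with the universe about CH. There is still a proper class of measurable cardinals, so the Main Theorem applies.
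\end{proof}

A $\sigma$-closed forcing does not change $C(\aaq)$ at all \cite{KMV2}. The stationary logics taken together, on the other hand, detect every new set.

\begin{theorem}\label{detect}
Assume there is a proper class of measurable cardinals. Let $N$ be an inner model of ZFC. Suppose that for arbitrarily large $\delta$, the models $N$ and $V$ agree on the truth of $\LL(\aaq_\delta)$-formulas in all structures in $N$, with elements as parameters. Then $N=V$.
\end{theorem}

\begin{proof}
The assumption implies that $N$ is closed under these logics. If $N\ne V$, there is an infinite ordinal $\lambda$ with a subset not in $N$. Choose $\mu>\lambda$ and $P\subseteq\mu\times\lambda$ in $N$ such that the sections of $P$ are exactly the subsets of $\lambda$ in $N$. The structure $(\mu,<,P)$ satisfies the second order formula $\varphi(\lambda)$ saying that some subset of $\lambda$ is not a section of $P$.

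Form $e$ and $\mm\in N$ as in the proof of Theorem~\ref{closure}(1), using a $\delta$ for which $N$ and $V$ agree. Then $\mm\models\varphi^*(e(\lambda))$, and this formula has the form $\stat_\delta W\,\stat_\delta Y\,\psi$ with $\psi$ first order. It is also true in the sense of $N$, so $\psi$ holds of some $W,Y\in N$. But then $e^{-1}[\Rel(W,Y)]$ is a subset of $\lambda$ in $N$ which is not a section of $P$, a contradiction.
\end{proof}

\subsection{Two logics}

\begin{theorem}\label{two}
Suppose $\delta_0<\delta_1$ and $N$ is closed under $\LL(\aaq_{\delta_0})$ and under $\LL(\aaq_{\delta_1})$.
\begin{enumerate}
\item If there are infinitely many measurable cardinals above $\delta_1$, then $N$ contains every real definable without parameters in second order arithmetic.
\item If $\delta_1=\omega_2$ and there are uncountably many measurable cardinals, then $N$ contains every real definable without parameters in $(H(\omega_2),\in)$.
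\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a set of measurable cardinals above $\delta_1$, of order type $\omega$ in case (1) and $\omega_1$ in case (2). Let $\theta>\sup D$ be a cardinal. By Proposition~\ref{cof}, the structure $\mm=(L_\theta,\in,E_0,c)$ is in $N$. For $W,Y\in\Pw_{\delta_1}(L_\theta)$ let
$$K(W,Y)=\{\kappa\in W:\kappa>\delta_1,\ c(\kappa)=\kappa,\ \sup(Y\cap\kappa)\text{ is a limit ordinal not in }E_0\}.$$
Apply Lemma~\ref{pattern} with $\delta=\delta_1$ to functions $f:D\to\{\omega,\delta_0\}$. It shows that if $D\subseteq W$, then every subset of $D$ equals $K(W,Y)$ for stationarily many $Y$.

Given $W,Y,Z$ and $\kappa\in K(W,Y)$, let $\kappa_0<\kappa_1<\cdots$ list the first $\omega$ elements of $K(W,Y)\setminus\kappa$, or all of them if there are fewer. Put
$$x_\kappa=\{n:\kappa_n\text{ exists and }\kappa_n\in K(W,Z)\}.$$
The relation $n\in x_\kappa$ is first order over $(\mm,W,Y,Z)$, since $L_\theta$ contains all finite sequences of its ordinals. Say that $(W,Y,Z)$ codes the real $x_{\min K(W,Y)}$, or $\emptyset$ if $K(W,Y)$ is empty. If $D\subseteq W$, there are stationarily many $Y$ with $K(W,Y)=D$. For each such $Y$, any given real is coded by $(W,Y,Z)$ for stationarily many $Z$.

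As in the proof of Theorem~\ref{interpret}, we may therefore replace an existential quantifier over reals by $\stat_{\delta_1}W\,\stat_{\delta_1}Y\,\stat_{\delta_1}Z$. So every real definable in second order arithmetic is $\LL(\aaq_{\delta_1})$-definable over $\mm$. This proves (1).

For (2), let $(W,Y,Z)$ also code the set of reals
$$\{x_\kappa:\kappa\in K(W,Y)\text{ has no immediate predecessor in }K(W,Y)\}.$$
This set has size at most $\aleph_1$, and membership in it of a coded real is first order. The set $D$ consists of $\aleph_1$ consecutive blocks of order type $\omega$. So every nonempty set of at most $\aleph_1$ reals is coded, in the same stationary sense, with $K(W,Y)=D$. The empty set is coded with $K(W,Y)=\emptyset$. Hence we can also simulate quantifiers over such sets of reals. This suffices to interpret $(H(\omega_2),\in)$, whose elements are represented by well-founded extensional relations on sets of at most $\aleph_1$ reals.
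\end{proof}

Assume a proper class of Woodin cardinals. Each $M_n^\#$ is then a lightface projective singleton \cite{St}. So any model closed under two different stationary logics contains every $M_n^\#$, and has inner models with $n$ Woodin cardinals for all $n$. The smallness of $C(\aaq)$ is therefore lost as soon as one more stationary logic is admitted.

\section{A variant of stationary logic}

The construction of $C(\LL^*)$ in \cite[Definition 3.1]{KMV2} applies to a single logic with a countable syntax. We can put the Main Theorem in that form by using the notion of stationarity underlying the stationary tower, in which the size of the subsets is not restricted. By an \emph{algebra} on $M$ we mean a countable set of finitary operations on $M$, constants included.

\begin{definition}
$\mm\models\aaq_\infty X\,\varphi(X)$ if and only if there is an algebra on $M$ such that $\mm\models\varphi(X)$ for every subalgebra $X$.
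\end{definition}

Let $C(\aaq_\infty)$ be the model built from this quantifier as in \cite{KMV2}. Let $C_o(\aaq_\infty)$ be the model built from it as in \cite{KMV1}, that is, without a truth predicate.

\begin{theorem}
If there is a proper class of measurable cardinals, then
$$C_o(\aaq_\infty)=C(\aaq_\infty)=\HOD.$$
\end{theorem}

\begin{proof}
Let $N$ be either model. It is an inner model included in $\HOD$, so it suffices to show that $N$ is closed under each $\LL(\aaq_\delta)$. Given $\mm\in N$, let $J$ be a level of the hierarchy defining $N$ which contains $\mm$ and $\delta$. For $X\subseteq J$ we have $|X|<\delta$ if and only if
$$(J,\in)\models\exists\beta<\delta\ \aaq_\infty Z\,(\beta\subseteq Z\to X\subseteq Z).$$
Indeed, if $|X|<\delta$ we can use an operation mapping some $\beta<\delta$ onto a superset of $X$. Conversely, the subalgebra generated by $\beta$ has size $<\delta$.

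A set $S\subseteq\Pw_\delta(M)$ contains a club if and only if $\{X\in\Pw_\delta(J):X\cap M\in S\}$ does. This holds if and only if there is an algebra on $J$ such that $X\cap M\in S$ for all subalgebras $X$ with $|X|<\delta$ and $X\cap\delta\in\delta$ (see \cite[Chapter 8]{J} and \cite[Section 2]{KMV2}). We may thus relativise first order quantifiers to $M$ and replace $\aaq_\delta X\,\varphi(X)$ by
$$\aaq_\infty X\,\bigl((|X|<\delta\wedge X\cap\delta\in\delta)\to\varphi(X\cap M)\bigr).$$
So each relation $\LL(\aaq_\delta)$-definable over $\mm$ is $\LL(\aaq_\infty)$-definable over $J$, and hence belongs to $N$.
\end{proof}

\section{The role of the large cardinals}

We finish by showing that the Main Theorem and Theorem~\ref{detect} both fail without a large cardinal assumption. We use a covering theorem of Magidor \cite{M}: if $0^\#$ does not exist, then every set of ordinals closed under the primitive recursive set functions is a countable union of constructible sets.

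\begin{theorem}\label{souslin}
Suppose $0^\#$ does not exist, $T$ is a Souslin tree and $b$ is a generic branch of $T$. Then for all $\delta$, the models $V$ and $V[b]$ agree on the truth of $\LL(\aaq_\delta)$-formulas in structures in $V$, with parameters in $V$.
\end{theorem}

\begin{proof}
Forcing with $T$ is ccc and adds no $\omega$-sequences of elements of $V$. We may assume that the domain of the structure is a cardinal $\mu$. If $\mu<\delta$, then $\{\mu\}$ is a club and the claim is trivial, so assume $\mu\ge\delta$.

In $V[b]$, let $C_0$ be the club of all $X\in\Pw_\delta(\mu)$ closed under the primitive recursive set functions. Since $0^\#$ does not exist in $V[b]$, each $X\in C_0$ is a countable union of constructible sets, and hence is in $V$. So $C_0$ is also the club defined in the same way in $V$.

We claim that a set $S\subseteq C_0$ in $V$ contains a club in $V$ if and only if it contains one in $V[b]$. Recall that the club filter is generated by the sets
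$$C_F=\{X\in\Pw_\delta(\mu):F(a)\subseteq X\text{ for all finite }a\subseteq X\},$$
where $F:[\mu]^{<\omega}\to\Pw_\delta(\mu)$. If $F\in V$ and $C_F^V\subseteq S$, then $C_F^{V[b]}\cap C_0\subseteq S$, because $C_0\subseteq V$. Conversely, suppose $F\in V[b]$ and $C_F^{V[b]}\subseteq S$. By the ccc there is $F':[\mu]^{<\omega}\to\Pw_\delta(\mu)$ in $V$ with $F(a)\subseteq F'(a)$ for all $a$. Then $C_{F'}^V\subseteq S$. This proves the claim.

The theorem now follows by induction on formulas. For $\aaq_\delta X\,\varphi$, the induction hypothesis says that the set of $X\in C_0$ satisfying $\varphi$ is the same in both models, and the claim applies to this set.
\end{proof}

\begin{corollary}\label{counter}
If ZFC is consistent, then so is ZFC together with the statement that $V=\HOD\ne L$ and $L$ is closed under all the stationary logics.
\end{corollary}

\begin{proof}
It follows from $\Diamond$ that there is a Souslin tree with the unique branch property, meaning that forcing with the tree adds exactly one cofinal branch \cite{FH}. Let $T$ be the least such tree in $L$, and let $b$ be a generic branch. In $L[b]$ the branch $b$ is definable, so $L[b]\models V=\HOD\ne L$. By Theorem~\ref{souslin} applied in $L$, the model $L$ is closed under all the stationary logics of $L[b]$.
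\end{proof}

\section{Open problems}

\begin{enumerate}
\item Can the proper class of measurable cardinals in the Main Theorem be replaced by a single supercompact cardinal?
\item Assuming large cardinals, what is the least inner model closed under $\LL(\aaq_{\omega_1})$ and $\LL(\aaq_{\omega_2})$? Is it provably smaller than $\HOD$ in some set generic extension?
\item Suppose each $\aaq_\delta$ is restricted to internally approachable sets, which excludes the mixed cofinality patterns of Lemma~\ref{pattern}. Is the theory of the resulting model forcing absolute under large cardinals?
\item Does the Main Theorem remain true if formulas may contain only one occurrence of $\aaq_\delta$?
\end{enumerate}

\end{document}
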